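\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Rdo}{\mathbb{R}^{d}\setminus\{0\}}
\newcommand{\hs}{\mathbb{R}_{+}\times\mathbb{R}^{d}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Perturbations of L\'evy-type generators: a short proof]{A short proof of well-posedness of the martingale problem for non-local perturbations of L\'evy-type generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ generate a L\'evy process whose L\'evy measure dominates that of a non-degenerate $\alpha$-stable process, and let $K_t$ be a jump operator of order $\beta<\alpha$ whose kernel $M(t,x,dy)$ is only measurable in $(t,x)$. Jin proved that the martingale problem for $L+K_t$ is well-posed. We give a short, self-contained proof. One contraction estimate in total variation shows that the forward equation has a unique solution, which depends Lipschitz continuously on $M$. This solution is positive because $M$ is a norm limit of kernels of finite mass. Existence and uniqueness both follow, with no mollification of $M$, no Krylov estimate and no compactness argument.
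\end{abstract}

\maketitle

\section{Introduction}

The L\'evy measure of an $\alpha$-stable process on $\Rd$, $0<\alpha<2$, has the form
\begin{equation}\label{eq:stable}
\tilde\nu(B)=\int_{\Sd}\mu(d\theta)\int_0^\infty \one_B(r\theta)\,\frac{dr}{r^{1+\alpha}},\qquad B\in\mathcal B(\Rd),
\end{equation}
with $\mu$ a finite measure on the unit sphere. One calls $\mu$ \emph{non-degenerate} if its support spans $\Rd$. The generator then has order $\alpha$ in every direction, and its martingale problem should remain well-posed when a rough term of lower order is added.

Non-local terms of this kind were treated by Komatsu \cite{Kom}, for $\mu$ with a sufficiently smooth density. Results for stable-like leading operators can be found in \cite{MP,CZ}. Jin \cite{Jin} dispensed with all regularity of $\mu$ and took as leading operator a general L\'evy-type generator
\begin{equation}\label{eq:L}
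\begin{split}
Lf(x)={}&\sum_{i,j=1}^d a_{ij}\partial^2_{ij}f(x)+b\cdot\nabla f(x)\\
&+\int_{\Rdo}\big[f(x+y)-f(x)-\one_{\{|y|\le1\}}\,y\cdot\nabla f(x)\big]\nu(dy).
\end{split}
\end{equation}
Here $(a_{ij})$ is a symmetric positive semi-definite matrix, possibly degenerate, $b\in\Rd$, and $\nu$ is a L\'evy measure. The purpose of this paper is to give a simpler proof of the main result of \cite{Jin}, which reads as follows.

\begin{thm}\label{thm:main}
Let $L$ be given by \eqref{eq:L}. Suppose that $\nu\ge\tilde\nu$, where $\tilde\nu$ is given by \eqref{eq:stable} with $\alpha\in(0,2)$ and $\mu$ non-degenerate. Let $M$ be a measurable kernel from $\hs$ to $\Rdo$ such that
\begin{equation}\label{eq:M}
\sup_{t\ge0,\,x\in\Rd}\int_{\Rdo}(1\wedge|y|^\beta)\,M(t,x,dy)<\infty
\end{equation}
for some $\beta\in(0,\alpha)$, and put
\begin{equation}\label{eq:K}
K_tf(x):=\int_{\Rdo}\big[f(x+y)-f(x)-\one_{\alpha>1}\one_{\{|y|\le1\}}\,y\cdot\nabla f(x)\big]M(t,x,dy).
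\end{equation}
Then for every $(s,x)\in\hs$ the martingale problem for $\cL_t:=L+K_t$ has exactly one solution starting from $(s,x)$.
\end{thm}

The proof in \cite{Jin} rests on estimates for fractional derivatives of the time-space resolvent of $L$. To obtain existence, it mollifies $M$ in $x$, solves the resulting martingale problems, proves uniform Krylov estimates for their solutions, and identifies a weak limit point. The closest later work that we know is that of K\"uhn and Kunze \cite{KK}, who allow more general Feller generators in place of $L$ but take the perturbation independent of time. They start from the Duhamel series for strong Feller semigroups in \cite{Kun}. The delicate point is positivity of the perturbed semigroup, which they obtain by approximating the perturbation and proving a theorem on bounded pointwise convergence of resolvents.

We also use the Duhamel series and prove positivity by approximation. The simplification is that we approximate $M$ in the jump variable only. The resulting kernels have finite mass, so positivity is immediate for them. They converge to $M$ \emph{in norm}, so the contraction estimate that sums the series also justifies the passage to the limit. This produces a transition function, and hence a process, directly. The same estimate gives uniqueness, and it shows in addition that the transition function is Lipschitz continuous in $M$ for the total variation norm; see \eqref{eq:lip}.

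The individual devices are known. Uniqueness by a contraction estimate in the supremum norm is the method of \cite{Kom,Jin}. Duhamel and parametrix series for non-local perturbations also appear in \cite{CW,KKS}. Lemma \ref{lem:grad} is proved by splitting off the small jumps, as in \cite{SSW} and \cite[Section 3]{Jin}. Jump perturbations of finite mass are classical \cite[Section 4.10]{EK}, and replacing a drift by frequent small jumps is familiar from Markov chain approximations \cite{KD}. Apart from the L\'evy--Khintchine theorem and basic analysis and probability, the only result we use without proof is the Dynkin--Kinney criterion for c\`adl\`ag paths.

Section 2 fixes the notation and states that criterion. Section 3 contains two estimates on the semigroup of $L$. The transition function of $\cL_t$ is constructed in Section 4, and Theorem \ref{thm:main} is deduced in Section 5.

\section{Preliminaries}

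We write $\|f\|$ for the supremum norm of a function and $\|m\|$ for the total variation norm of a finite signed measure. The space $C_b^2(\Rd)$ carries the norm $\|f\|_{C_b^2}:=\|f\|+\|\nabla f\|+\|\nabla^2f\|$.

A \emph{bounded kernel} $A$ is a family of finite signed measures $A(x,\cdot)$ on $\Rd$, Borel in $x\in\Rd$, with $\|A\|:=\sup_x\|A(x,\cdot)\|<\infty$. We identify it with the operator $Ag(x)=\int g(z)A(x,dz)$ on bounded Borel functions, whose norm is $\|A\|$. A finite signed measure is regarded as a bounded kernel that does not depend on $x$.

A \emph{flow from time $s$} is a family $V=(V_t)_{t\ge s}$ of bounded kernels such that $(t,x)\mapsto V_t(x,B)$ is Borel for each Borel set $B$, and
\[
\|V\|_\rho:=\sup_{t\ge s}e^{-\rho(t-s)}\|V_t\|<\infty
\]
for some $\rho>0$. For fixed $\rho$, the flows with $\|V\|_\rho<\infty$ form a Banach space. Time integrals of kernels are taken for each fixed $x$ and $B$.

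The hypotheses of Theorem \ref{thm:main} are in force from now on. Fix $\gamma$ such that
\begin{equation}\label{eq:gamma}
\beta<\gamma<\alpha,\qquad\text{and}\qquad\gamma>1\ \text{ if }\alpha>1.
\end{equation}
Throughout, $M'$ denotes a second kernel satisfying \eqref{eq:M}, and objects built from $M'$ carry a prime. Set
\[
[M-M']:=\sup_{t\ge0,\,x\in\Rd}\int_{\Rdo}(1\wedge|y|^\gamma)\,|M-M'|(t,x,dy).
\]
The case $M'=0$ defines $[M]$, which is finite by \eqref{eq:M}. We denote the integrand in \eqref{eq:K} by $\Delta_yf(x)$. Taylor's formula gives $|\Delta_yf|\le2\|f\|_{C_b^2}(1\wedge|y|^\gamma)$, and it bounds the integrand in \eqref{eq:L} by $2\|f\|_{C_b^2}(1\wedge|y|^2)$. Hence there is a constant $c_0$ with
\begin{equation}\label{eq:bdd}
\|K_tf\|+\|Lf\|\le c_0\|f\|_{C_b^2},\qquad t\ge0,\ f\in C_b^2(\Rd).
\end{equation}

Let $D$ be the space of c\`adl\`ag paths from $[0,\infty)$ to $\Rd$, with coordinate process $X$, filtration $\cF_t:=\sigma(X_r:r\le t)$ and $\sigma$-field $\mathcal D:=\sigma(X_r:r\ge0)$. A \emph{solution to the martingale problem for $\cL_t$ starting from $(s,x)$} is a probability measure $\bfP$ on $(D,\mathcal D)$ under which $X_t=x$ for all $t\le s$ almost surely, and
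\[
f(X_t)-\int_s^t\cL_uf(X_u)\,du,\qquad t\ge s,
\]
is an $(\cF_t)$-martingale for every $f\in C_b^2(\Rd)$.

A \emph{transition function} is a family of probability kernels $(U_{s,t})_{0\le s\le t}$ with $U_{s,s}=I$ and $U_{s,t}=U_{s,r}U_{r,t}$ for $s\le r\le t$. The following is Kolmogorov's extension theorem combined with the Dynkin--Kinney criterion \cite[Theorem 11.1]{Sato}.

\begin{thm}\label{thm:DK}
Let $(U_{s,t})$ be a transition function on $\Rd$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:DK}
\lim_{h\downarrow0}\ \sup_{z\in\Rd,\ 0\le t-r\le h}U_{r,t}\big(z,\{w:|w-z|\ge\epsilon\}\big)=0.
\end{equation}
Then for each $(s,x)\in\hs$ there is a probability measure $\bfP$ on $(D,\mathcal D)$ under which $X_t=x$ for all $t\le s$ almost surely, and
\begin{equation}\label{eq:markov}
\bfE[g(X_t)\mid\cF_r]=U_{r,t}g(X_r),\qquad s\le r\le t,
\end{equation}
for all bounded Borel functions $g$.
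\end{thm}

\section{Estimates on the semigroup of the L\'evy process with generator $L$}

Let $S$ be the L\'evy process with generator $L$, let $\psi$ be its characteristic exponent, and put $P_tg(x):=\bfE[g(x+S_t)]$. The functions $e_\xi(x):=e^{i\xi\cdot x}$ satisfy
\begin{equation}\label{eq:eigen}
Le_\xi=-\psi(\xi)e_\xi,\qquad P_te_\xi=e^{-t\psi(\xi)}e_\xi,\qquad\xi\in\Rd.
\end{equation}
The assumption $\nu\ge\tilde\nu$ enters only through the next lemma.

\begin{lem}\label{lem:grad}
There is a constant $c_1\ge1$ such that, for every $t>0$ and every bounded Borel function $g$, the function $P_tg$ is smooth and
\[
\|\nabla^kP_tg\|\le c_1t^{-k/\alpha}\|g\|,\qquad k=1,2.
\]
\end{lem}

\begin{proof}
Let $Z$ be an infinitely divisible random vector with characteristic function $e^{-\psi_0}$, where
\[
\psi_0(\xi):=\int_{\{|y|\le1\}}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\big)\tilde\nu(dy).
\]
Differentiation under the integral shows that $\psi_0$ is smooth and that each of its derivatives grows at most linearly. We have $1-\cos v\ge v^2/3$ for $|v|\le1$, and the quadratic form $\int(\xi\cdot\theta)^2\mu(d\theta)$ is positive definite by non-degeneracy. So there is $c>0$ with
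\[
\operatorname{Re}\psi_0(\xi)\ge\frac13\int_{\Sd}(\xi\cdot\theta)^2\mu(d\theta)\int_0^{1/|\xi|}r^{1-\alpha}dr\ge c|\xi|^\alpha,\qquad|\xi|\ge1.
\]
Thus $e^{-\psi_0}$ is a Schwartz function, and $Z$ has a Schwartz density $q$.

By \eqref{eq:stable}, the L\'evy measure of $t^{1/\alpha}Z$ is the restriction of $t\tilde\nu$ to $\{|y|\le t^{1/\alpha}\}$. It is dominated by $t\nu$, the L\'evy measure of $S_t$. By the L\'evy--Khintchine theorem, $S_t$ has the law of $t^{1/\alpha}Z+Y_t$ for some $Y_t$ independent of $Z$. Therefore
\begin{equation}\label{eq:rep}
P_tg(x)=\int_{\Rd}t^{-d/\alpha}q\big(t^{-1/\alpha}(z-x)\big)\,\bfE[g(z+Y_t)]\,dz.
\end{equation}
Differentiating in $x$ gives $\|\nabla^kP_tg\|\le t^{-k/\alpha}\|\nabla^kq\|_{L^1}\|g\|$.
\end{proof}

\begin{lem}\label{lem:KP}
For $u\ge0$ and $t>0$ the operator $K_uP_t$ is a bounded kernel, jointly Borel in $(u,t,x)$, and
\begin{equation}\label{eq:KP}
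\|(K_u-K'_u)P_t\|\le2c_1\big(1+t^{-\gamma/\alpha}\big)[M-M'].
\end{equation}
\end{lem}

\begin{proof}
Let $\|g\|\le1$. If $|y|>1$, then $|\Delta_yP_tg|\le2$. If $|y|\le1$, put $r:=t^{-1/\alpha}|y|$. By Taylor's formula and Lemma \ref{lem:grad}, $|\Delta_yP_tg|$ is at most $2c_1(1\wedge r)$ when $\alpha\le1$, and at most $2c_1(r\wedge r^2)$ when $\alpha>1$. In view of \eqref{eq:gamma}, it is at most $2c_1r^\gamma$ in either case. Hence
\begin{equation}\label{eq:Delta}
|\Delta_yP_tg(x)|\le2c_1\big(1+t^{-\gamma/\alpha}\big)(1\wedge|y|^\gamma),\qquad x,y\in\Rd,
\end{equation}
and \eqref{eq:KP} follows by integration in $y$.

If $g_n\to g$ boundedly and pointwise, then $\Delta_yP_tg_n(x)\to\Delta_yP_tg(x)$ by \eqref{eq:rep}, and so $K_uP_tg_n(x)\to K_uP_tg(x)$ by \eqref{eq:Delta} and dominated convergence. Thus $g\mapsto K_uP_tg(x)$ is given by a finite signed measure. Finally, $P_tg(x)$ is Borel in $(t,x)$, hence so is its gradient, and hence $K_uP_tg(x)$ is Borel in $(u,t,x)$.
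\end{proof}

\section{Construction of the transition function corresponding to $\cL_t$}

We study flows $V$ from time $s$ that solve the forward equation
\begin{equation}\label{eq:F}
V_tf=V_sf+\int_s^tV_u\cL_uf\,du,\qquad t\ge s,\ f\in C_b^2(\Rd).
\end{equation}
No positivity is assumed. The first lemma rewrites \eqref{eq:F} as a Duhamel formula with a free parameter $\kappa$. We will take $\kappa=0$ to solve the equation and $\kappa$ large to prove positivity.

\begin{lem}\label{lem:duhamel}
Let $\kappa\ge0$. A flow $V$ from time $s$ satisfies \eqref{eq:F} if and only if
\begin{equation}\label{eq:D}
V_t=e^{-\kappa(t-s)}V_sP_{t-s}+\int_s^te^{-\kappa(t-u)}V_u(K_u+\kappa)P_{t-u}\,du,\qquad t\ge s.
\end{equation}
\end{lem}

\begin{proof}
Fix $x,\xi\in\Rd$ and put $\lambda:=\psi(\xi)+\kappa$, $\varphi(t):=V_te_\xi(x)$ and $w(t):=V_t(K_t+\kappa)e_\xi(x)$. The functions $\varphi$ and $w$ are Borel and locally bounded. By \eqref{eq:eigen}, the equations \eqref{eq:F} and \eqref{eq:D}, applied to $e_\xi$ and evaluated at $x$, become
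\begin{align*}
\varphi(t)&=\varphi(s)+\int_s^t\big(w(u)-\lambda\varphi(u)\big)du,&&t\ge s,\\
\varphi(t)&=e^{-\lambda(t-s)}\varphi(s)+\int_s^te^{-\lambda(t-u)}w(u)\,du,&&t\ge s,
\end{align*}
respectively. These are equivalent by variation of constants. It remains to see that each of \eqref{eq:F} and \eqref{eq:D} holds as soon as it holds on the functions $e_\xi$.

For \eqref{eq:D} this is uniqueness of the Fourier transform, since by Lemma \ref{lem:KP} and $\gamma<\alpha$ both sides are finite signed measures for fixed $t$ and $x$. For \eqref{eq:F}, let $f\in C_b^2(\Rd)$. There are trigonometric polynomials $f_n$ that converge to $f$ boundedly and pointwise, together with their first and second derivatives. (Multiply $f$ by $\chi(\cdot/n)$, where $\chi\in C_c^\infty((-2,2)^d)$ equals $1$ near $0$, extend with period $4n$ in each variable, and take a Fej\'er mean within $1/n$ in the $C_b^2$-norm.) By dominated convergence and \eqref{eq:bdd}, $\cL_uf_n(x)\to\cL_uf(x)$ boundedly and pointwise in $(u,x)$. So \eqref{eq:F} passes from $f_n$ to $f$.
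\end{proof}

\begin{prop}\label{prop:solve}
\emph{(i)} For each $s\ge0$ there is a flow $(U_{s,t})_{t\ge s}$ that solves \eqref{eq:F} with $U_{s,s}=I$. Every flow $V$ from time $s$ that solves \eqref{eq:F} is given by $V_t=V_sU_{s,t}$.

\emph{(ii)} For each $R>0$ there is $\rho>0$ such that, whenever $[M]\le R$ and $[M']\le R$,
\begin{equation}\label{eq:lip}
\|U_{s,t}-U'_{s,t}\|\le2R^{-1}e^{\rho(t-s)}[M-M'],\qquad0\le s\le t.
\end{equation}
\end{prop}

\begin{proof}
For a flow $V$ from time $s$, put $(\Gamma V)_t:=\int_s^tV_uK_uP_{t-u}\,du$. By Lemma \ref{lem:KP}, $\Gamma V$ is a flow and
\begin{equation}\label{eq:contr}
\|(\Gamma-\Gamma')V\|_\rho\le\eta(\rho)[M-M']\,\|V\|_\rho,
\end{equation}
where
\[
\eta(\rho):=2c_1\int_0^\infty e^{-\rho v}\big(1+v^{-\gamma/\alpha}\big)dv.
\]
Since $\gamma<\alpha$, $\eta(\rho)$ is finite and decreases to $0$ as $\rho\to\infty$. Let $R>0$ be an upper bound for $[M]$ and $[M']$, and choose $\rho$ with $R\,\eta(\rho)\le1/2$. Comparing each kernel with the zero kernel in \eqref{eq:contr}, we see that $\Gamma$ and $\Gamma'$ have norm at most $1/2$ for $\|\cdot\|_\rho$.

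(i) Let $\Pi_t:=P_{t-s}$. The flow $U=(U_{s,t})_{t\ge s}:=\sum_{k\ge0}\Gamma^k\Pi$ satisfies $\|U\|_\rho\le2$, $U_{s,s}=I$ and $U=\Pi+\Gamma U$. The last identity is \eqref{eq:D} with $\kappa=0$, so $U$ solves \eqref{eq:F}. If $V$ solves \eqref{eq:F}, then by Lemma \ref{lem:duhamel} the flow $W_t:=V_t-V_sU_{s,t}$ satisfies $W=\Gamma W$. For all large $\rho$ this gives $\|W\|_\rho\le\frac12\|W\|_\rho<\infty$, so $W=0$.

(ii) From $U-U'=\Gamma(U-U')+(\Gamma-\Gamma')U'$ and \eqref{eq:contr} we get
\[
\|U-U'\|_\rho\le\tfrac12\|U-U'\|_\rho+R^{-1}[M-M'],
\]
which yields \eqref{eq:lip}.
\end{proof}

\begin{prop}\label{prop:markov}
The family $(U_{s,t})_{0\le s\le t}$ is a transition function.
\end{prop}

\begin{proof}
Taking $f=1$ in \eqref{eq:F} gives $U_{s,t}1=1$. For $r\ge s$, the flow $(U_{s,t})_{t\ge r}$ solves the forward equation from time $r$, so $U_{s,t}=U_{s,r}U_{r,t}$ by Proposition \ref{prop:solve}(i). We show in two steps that $U_{s,t}\ge0$.

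\emph{Step 1.} Suppose that $\kappa:=\sup_{u,x}M(u,x,\Rdo)<\infty$ and, if $\alpha>1$, that $\int_{\{|y|\le1\}}y\,M(u,x,dy)=0$ for all $(u,x)$. The gradient term in \eqref{eq:K} then vanishes, and
\[
(K_u+\kappa)f(x)=\int_{\Rdo}f(x+y)M(u,x,dy)+\big(\kappa-M(u,x,\Rdo)\big)f(x).
\]
So $0\le(K_u+\kappa)P_{t-u}g\le\kappa$ whenever $0\le g\le1$. Let $h(t)$ be the supremum, over $u\in[s,t]$ and $x\in\Rd$, of the mass of the negative part of $U_{s,u}(x,\cdot)$. The function $h$ is finite and non-decreasing. By \eqref{eq:D},
\[
-U_{s,t}g(x)\le\kappa\int_s^th(u)\,du,\qquad0\le g\le1.
\]
Hence $h(t)\le\kappa\int_s^th(u)\,du$, and $h=0$ by Gronwall's inequality.

\emph{Step 2.} For general $M$, let $\Lambda>0$ be an upper bound for the supremum in \eqref{eq:M}. For $n\ge1$ define
\begin{align*}
M_n(t,x,B):={}&\int_{\{|y|>1/n\}}\one_B(y)\,M(t,x,dy)\\
&+\one_{\alpha>1}\,n\int_{\{1/n<|y|\le1\}}\one_B(-y/n)\,M(t,x,dy).
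\end{align*}
The first term discards the small jumps. The second replaces the compensator of each remaining jump $y$ by jumps $-y/n$ at $n$ times the rate. The mass of $M_n(t,x,\cdot)$ is at most $(1+n)n^\beta\Lambda$, and for $\alpha>1$,
\[
\int_{\{|y|\le1\}}y\,M_n(t,x,dy)=\int_{\{1/n<|y|\le1\}}\big(y+n(-y/n)\big)M(t,x,dy)=0.
\]
By Step 1, the kernels $U^{(n)}_{s,t}$ built from $M_n$ are non-negative. Moreover,
\begin{align*}
[M-M_n]&\le\sup_{t,x}\Big(\int_{\{|y|\le1/n\}}|y|^\gamma M(t,x,dy)+\one_{\alpha>1}\,n\int_{\{|y|\le1\}}|y/n|^\gamma M(t,x,dy)\Big)\\
&\le\big(n^{\beta-\gamma}+\one_{\alpha>1}\,n^{1-\gamma}\big)\Lambda,
\end{align*}
which tends to $0$ by \eqref{eq:gamma}. This bound also gives $[M_n]\le3\Lambda$. By \eqref{eq:lip} with $R=3\Lambda$, we have $\|U_{s,t}-U^{(n)}_{s,t}\|\to0$. Therefore $U_{s,t}\ge0$.
\end{proof}

\section{Well-posedness of the martingale problem for $\cL_t$}

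\subsection*{Proof of Theorem \ref{thm:main}}
Fix $(s,x)\in\hs$, and let $(U_{r,t})$ be the transition function of Section 4.

\emph{Existence.} The functions $f_z(w):=1-e^{-|w-z|^2}$, $z\in\Rd$, are non-negative, satisfy $f_z(z)=0$, and have the same $C_b^2$-norm as $f_0$. By \eqref{eq:F} and \eqref{eq:bdd},
\[
\big(1-e^{-\epsilon^2}\big)\,U_{r,t}\big(z,\{w:|w-z|\ge\epsilon\}\big)\le U_{r,t}f_z(z)\le c_0\|f_0\|_{C_b^2}(t-r).
\]
So \eqref{eq:DK} holds. Let $\bfP$ be the measure given by Theorem \ref{thm:DK}. For $f\in C_b^2(\Rd)$ and $s\le r\le t$, it follows from \eqref{eq:markov}, Fubini's theorem and \eqref{eq:F} that
\begin{multline*}
\bfE\Big[f(X_t)-f(X_r)-\int_r^t\cL_uf(X_u)\,du\ \Big|\ \cF_r\Big]\\
=\Big(U_{r,t}f-f-\int_r^tU_{r,u}\cL_uf\,du\Big)(X_r)=0.
\end{multline*}
Thus $\bfP$ solves the martingale problem for $\cL_t$ starting from $(s,x)$.

\emph{Uniqueness.} Let $\bfP$ be any solution starting from $(s,x)$. For $r\ge s$ and $C\in\cF_r$, define
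\[
m_t(B):=\bfP\big(C\cap\{X_t\in B\}\big),\qquad t\ge r.
\]
These measures have mass at most $1$ and are Borel in $t$, because $X$ is right-continuous. So they form a flow from time $r$, and by the martingale property this flow solves the forward equation. Proposition \ref{prop:solve}(i) gives $m_t=m_rU_{r,t}$, that is,
\[
\bfE\big[\one_C\,g(X_t)\big]=\bfE\big[\one_C\,U_{r,t}g(X_r)\big]
\]
for all bounded Borel functions $g$. Hence $\bfP$ satisfies \eqref{eq:markov}. Together with the condition $X_t=x$ for $t\le s$, this determines the finite-dimensional distributions of $X$, and therefore $\bfP$. \qed

\end{document}
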